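\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\hb}{\sqsubseteq}
\newcommand{\src}{\mathit{src}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\po}{\mathsf{po}}
\newcommand{\flow}[1]{\stackrel{#1}{\twoheadrightarrow}}
\newcommand{\asn}{\mathit{asn}}
\newcommand{\HAck}{\mathbf{F}_{\omega^\omega}}
\newcommand{\ld}{\textbf{load}\ }
\newcommand{\st}{\textbf{store}\ }

\title{Reasoning about Promised Reads in Release/Acquire: Reachability is Decidable for Three Threads and Undecidable for Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Reasoning about Promised Reads in Release/Acquire}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Release/acquire (RA) is the part of the C11 memory model that supports message passing through shared memory. State reachability of finite-state programs is undecidable under RA, and this has recently been shown even for programs that only load and store. In this paper, we determine the number of threads at which decidability is lost for such programs. Reachability is decidable for three threads, without any bound on executions, and it is $\HAck$-complete for two or three threads. It is undecidable for four threads and eight locations. Our decision procedure cuts an execution in two and regards the later part as an \emph{event structure} whose reads from the earlier part are merely \emph{promised}. With three threads, an embedding of one word into another guarantees that a different earlier part can fulfil these promises.
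\end{abstract}

\section{Introduction}

Over the last fifteen years, the decidability of safety verification has been studied for a range of weak memory models. The usual question is \emph{state reachability}: given finitely many finite-state threads, does the model allow an execution that takes each thread to a designated state? Since threads may read old writes, weak memory behaves like a collection of unbounded channels. Reachability is decidable for models in which these channels cannot be kept from losing messages, e.g.~for TSO~\cite{ABBM10} and for the strong, weak and localized variants of release/acquire~\cite{LB22,SL24}.

This paper is about release/acquire (RA) itself~\cite{LGV16}. Abdulla et al.~\cite{AAAK19} proved reachability under RA undecidable for programs with read-modify-write instructions (RMWs). The case of plain loads and stores was open until 2026, when Conrado and Pavlogiannis~\cite{CP26a} proved it undecidable as well. Decidability can be regained by bounding the number of context switches~\cite{CP26a} or the treewidth of executions~\cite{CP26b}, or by excluding write-write races~\cite{LB22}.

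These results do not say how decidability depends on the \emph{number of threads}. For the Relaxed memory model, two threads already give undecidability~\cite{CSAP26}. For RA without RMWs, to our knowledge, the problem has been open even for two threads.

Our solution has a parallel in the reachability logic of Wehrheim, Bargmann and Dongol~\cite{WBD23}. There, a thread is described by an event structure which may read promised values without knowing the writes that supply them. A separate step synchronises reads with writes and checks that the result is free of interference. We make a similar separation between the two halves of an execution instead of between its threads. If the promised reads of the later half can be fulfilled at an earlier point, then the execution can be shortened.

\smallskip\noindent\textit{Contributions.}
The difficulty is that RA lets a new write be ordered \emph{before} writes that already exist. The later half of an execution can therefore impose unboundedly many constraints between the promised reads of different threads. Our contributions are as follows.
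(1)~We give a condition, valid for any number of threads, under which halves of different executions can be composed.
(2)~For three threads, we show that this condition follows from a subword relation.
(3)~We derive that reachability is decidable for three threads, and we determine its complexity.
(4)~We prove undecidability for four threads, so that the bound is exact.

\smallskip\noindent\textit{Overview.}
Section~\ref{sec:ex} explains the difference between three and four threads on an example, and Section~\ref{sec:sem} defines the memory model. Section~\ref{sec:es} introduces event structures with promised reads and their composition. Section~\ref{sec:reason} contains the two constructions and the main theorems. All proofs are in the appendix.

\section{Motivating Examples}\label{sec:ex}

RA allows the program in Fig.~\ref{fig:ex} to end with $a=1\wedge b=2\wedge c=2\wedge d=1$. In this outcome, Thread~3 observes that the store in line~4 is older than the store in line~2. As line~6 returns $2$, Thread~2 cannot have learnt of line~2 by then. It would learn of it by reading from line~3. Line~5 must therefore read from line~1, although line~3 stores the same value. Thus one thread can prevent another from \emph{skipping} a store.

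\begin{figure}[t]
\[
\begin{array}{l@{\quad}||@{\quad}l@{\quad}||@{\quad}l}
\textbf{Thread 1} & \textbf{Thread 2} & \textbf{Thread 3}\\
1:\ \st y\ 1; & 4:\ \st x\ 2; & 7:\ c:=\ld x;\\
2:\ \st x\ 1; & 5:\ a:=\ld y; & 8:\ d:=\ld x\\
3:\ \st y\ 1 & 6:\ b:=\ld x &
\end{array}
\]
\caption{For $a=1\wedge b=2\wedge c=2\wedge d=1$, line 5 has to read from line 1}
\label{fig:ex}
\end{figure}

Now consider Threads~2 and~3 on their own. Lines~5 and~8 read values that neither thread writes, and we regard these reads as promised. Whatever fulfils them must let line~5 learn strictly less about $x$ than line~8. We record this as a flow $5\flow{x}8$. Because of such flows, it is not enough to list the promised reads of each thread separately. With three threads, however, a flow between two threads essentially compares two positions in the third. Moreover, it only arises once one of the two has heard from the other. These two facts will allow us to arrange all constraints along a single word.

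Thread~3 holds back Thread~2 by being ahead of it in the stores of Thread~1, and nothing holds back Thread~3. A fourth thread removes this asymmetry. We replace Thread~1 by two writers that hear from each other with a small delay. Each reader is then ahead on the stores of one writer and can hold back the other reader. Neither can be the first to skip, and we obtain a reliable channel.

\section{A Weak Memory Semantics for Release/Acquire}\label{sec:sem}

\noindent\emph{Syntax.}
A program has finite sets of locations and values, with a distinguished value $0$, and finitely many threads. An \emph{action} is a read or a write of a value at a location. A \emph{thread} is a nondeterministic finite automaton over actions, with an initial state and a set of final states. This covers while-programs over finite data with loads and stores. Programs have no RMWs unless we say so.

\smallskip\noindent\emph{Executions.}
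An \emph{execution} $G$ is a finite set of events labelled with actions. It contains one \emph{initial} write of $0$ for each location, and every other event belongs to a thread. The \emph{program order} $\po$ orders the events of each thread totally and places the initial writes before all other events. Every read $r$ has a \emph{source} $\src(r)$, which is a write with the same location and value. For a write $w$ we put $\src(w)=w$.

The \emph{edges} of $G$ are the pairs in $\po$ and the pairs $(\src(r),r)$ for reads $r$. We write $e\hb f$, and say that $e$ \emph{happens before} $f$, if a possibly empty path of edges leads from $e$ to $f$.

\begin{definition}
An execution is \emph{consistent} if
\begin{description}
\item[(C1)] its edges form no cycle, and
\item[(C2)] for each location $x$ there is a total order $\le_x$ on the writes to $x$ such that $w\le_x\src(f)$ for all writes $w$ to $x$ and all accesses $f$ to $x$ with $w\hb f$.
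\end{description}
\end{definition}

\noindent This is the standard definition of RA~\cite{LGV16}. The order $\le_x$ is the modification order, and (C2) combines write coherence and read coherence. We assume that a consistent execution comes with fixed modification orders and a fixed linear extension of $\hb$.

A program \emph{accepts} an execution if each thread accepts the sequence of its actions. The \emph{reachability problem} asks whether a given program accepts some consistent execution.

\section{Event Structures}\label{sec:es}

A \emph{cut} $(P,S)$ of a consistent execution is a partition of its events such that $P$ contains the initial writes and no edge leads from $S$ to $P$. A read in $S$ is \emph{promised} if its source lies in $P$.

We regard $S$ as an event structure in its own right. It keeps its labels, threads, program order and the sources of the reads that are not promised. It forgets the sources of promised reads. Paths between events of $S$ stay in $S$, so this structure determines $\h b$-reachability on $S$, that is, the restriction of $\hb$ to $S$. It also determines the following relation.

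\begin{definition}\label{def:flow}
Let $g\in S$ and let $r\in S$ be a promised read of $x$. There is a \emph{flow} $g\flow{x}r$ if there are accesses $f_0,\dots,f_m$ to $x$, with $m\ge0$ and with sources in $S$, such that
\[
g\hb f_0,\qquad \src(f_{i-1})\hb f_i\quad(1\le i\le m),\qquad \src(f_m)\hb r .
\]
\end{definition}

\noindent Flows labelled with locations also appear in~\cite{WBD23}, where a label excludes an intervening write. Here it records that a write to $x$ in $S$ has to fit between what $g$ has seen of $P$ and what $r$ reads.

We number the writes to $x$ in $P$ along $\le_x$, starting with $0$ for the initial write, and call this number the \emph{rank}. The \emph{view} of $e\in S$ is
\[
V_x(e)=\max\{\rank(w)\mid w\in P \text{ is a write to } x \text{ and } w\hb e\}.
\]

Next we define composition. Let $(P,S)$ and $(P',S')$ be cuts of consistent executions over the same threads, locations and values. A \emph{synchronisation} is a map $\varphi:S'\to S$ that preserves threads and actions and maps promised reads to promised reads. The execution $P\parallel_\varphi S'$ consists of $P$ followed, in each thread, by $S'$. Each promised read $r\in S'$ gets the source $\src(\varphi r)\in P$, and all other sources are kept.

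\begin{definition}
A synchronisation $\varphi$ is \emph{interference free} if for all $g\in S'$ and all promised reads $r\in S'$, where $x$ is the location of $r$,
\begin{description}
\item[(I1)] $g\hb r$ implies $V_x(\varphi g)\le V_x(\varphi r)$, and
\item[(I2)] $g\flow{x}r$ implies $V_x(\varphi g)<V_x(\varphi r)$.
\end{description}
\end{definition}

\noindent In this case $P\parallel_\varphi S'$ is consistent, whatever the number of threads (Proposition~\ref{prop:compose}).

\begin{example}\label{ex:cut}
In Fig.~\ref{fig:ex}, let $P$ consist of the initial writes and lines~1 to~3. Lines~5 and~8 are promised. Taking line~6 for $f_0$ gives the flow $5\flow{x}8$. Indeed, $V_x(5)=0$ and $V_x(8)=1$.
\end{example}

\section{Reasoning}\label{sec:reason}

We first describe cuts of three-thread executions by words and give a rule for composing them. We then turn to four threads.

\subsection{Assertions for Three Threads}\label{sec:asn}

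Fix a cut $(P,S)$ of a consistent execution with three threads. For an event $e\in S$ of thread $\tau$, let $H(e)$ be the set of threads $\sigma\ne\tau$ that have an event in $S$ which happens before $e$. These are the threads from which $e$ has \emph{heard} since the cut. The \emph{segment} $S(\tau,H)$ consists of the events $e\in S$ of $\tau$ with $H(e)=H$.

\begin{definition}
Let $\tau,\sigma,\rho$ be the three threads, in any order. A \emph{link} is an unordered pair of nonempty segments of one of the forms
\[
\{S(\tau,\{\sigma\}),\ S(\sigma,\emptyset)\}
\qquad\text{or}\qquad
\{S(\tau,\{\sigma\}),\ S(\sigma,\{\tau\})\}.
\]
The \emph{merge} of the link orders the events $e$ of its two segments by the number of events of $\rho$ in $P$ that happen before $e$. Ties are broken by the fixed linear extension of $\hb$.
\end{definition}

\noindent A merge extends $\hb$ on the events of its link. For such an event $e$, let $Z_x(e)$ be the largest rank of a write to $x$ by $\rho$ in $P$ that happens before $e$, or $0$ if there is none. Then $Z_x$ never decreases along the merge.

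The links form a forest on the segments. Hence $S$ has a linear order that agrees with $\po$ on every segment and with the merge on every link (Lemma~\ref{lem:forest}). We fix one such order.

For a thread $\sigma$, let $m_x(\sigma)$ be the largest rank of a write to $x$ that happens before an event of $\sigma$ in $P$, or $0$ if $\sigma$ has no event in $P$. The \emph{type} of $e\in S$ records:
\begin{description}
\item[(T1)] the thread of $e$, the set $H(e)$, its action, and whether it is a promised read;
\item[(T2)] for all $x$ and $\sigma$, whether $V_x(e)$ is below, equal to or above $m_x(\sigma)$;
\item[(T3)] the locations $x$ such that $e$ has an immediate $\po$-predecessor $e^-$ in $S$ with $V_x(e^-)<V_x(e)$;
\item[(T4)] the pairs of a location $x$ and a link such that $e$ has an immediate predecessor $e^-$ in the merge of that link with $Z_x(e^-)<Z_x(e)$.
\end{description}
In (T4), a link is identified by the indices $(\tau,H)$ of its segments. The types thus form a finite alphabet that depends only on the program. The \emph{assertion} $\asn(P,S)$ is the word of the types of the events of $S$, listed in the fixed order.

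\begin{example}
In Example~\ref{ex:cut}, the segments are $S(2,\emptyset)=\{4,5,6\}$ and $S(3,\{2\})=\{7,8\}$. They form a link with merge $4,7,5,6,8$. Component (T4) of the type of line~8 records that $Z_x$ increases there, and this accounts for the flow $5\flow{x}8$.
\end{example}

\subsection{The Composition Rule}

We write $u\preceq v$ if the word $u$ is obtained from $v$ by deleting letters. An embedding of $\asn(P',S')$ into $\asn(P,S)$ induces a synchronisation $\varphi:S'\to S$. Our rule for three threads is
\[
\textsc{Splice}\quad
\frac{\asn(P',S')\preceq\asn(P,S)\ \text{ with embedding }\varphi}
{P\parallel_\varphi S'\ \text{ is consistent}}\ .
\]
It is sound because every such $\varphi$ is interference free (Proposition~\ref{prop:embed}).

\subsection{Reliable Channels for Four Threads}\label{sec:four}

We use a standard form of queue machine. A \emph{ring automaton} $\mathcal A$ is a finite automaton whose transitions have labels $a/b$, with input $a\in\Sigma\cup\{\varepsilon\}$ and output $b\in\Sigma$. We make three requirements.
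\begin{itemize}
\item In every run, the transitions with input $\varepsilon$ precede all others.
\item If another transition occurs, then the number $K$ of transitions with input $\varepsilon$ is a positive multiple of $8$.
\item Accepting states are reached only after some input has been read, and they have a loop $a/a$ for every $a\in\Sigma$.
\end{itemize}
A run with labels $a_1/b_1,\dots,a_N/b_N$ is \emph{valid} if $a_n=b_{n-K}$ for $K<n\le N$. The existence of a valid accepting run is undecidable (Lemma~\ref{lem:ring}).

The program for $\mathcal A$ has two pairs of threads. The pair $X=(X_0,X_1)$ simulates $\mathcal A$. It receives on the locations $x_0,\dots,x_3$ and sends on $y_0,\dots,y_3$, where indices are taken modulo~$4$. The pair $Y=(Y_0,Y_1)$ runs the same code with $x$ and $y$ exchanged. It simulates the one-state automaton with loops $a/a$ for $a\in\Sigma$, and for this pair we put $K=0$.

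\begin{figure}[t]
\[
\begin{array}{r@{\ \ }l}
1: & \text{choose a transition } t_n=(q,a/b,q');\quad
     \st x_{n+1}\ \langle\mathsf{mark},\,n \bmod 8,\,t_n\rangle\\[3pt]
2: & \text{if } n=1,\ \text{require that $q$ is initial; otherwise } \ld x_n \text{ and require}\\
   & \text{a value } \langle\mathsf{mark},\,(n-1)\bmod 8,\,t\rangle \text{ such that $t$ ends in } q\\[3pt]
3: & \text{if } a\ne\varepsilon,\ \ld x_n \text{ and require the value }
     \langle\mathsf{msg},\,n\bmod 8,\,\beta,\,a\rangle,\\
   & \text{where $\beta$ is true iff the thread executes this load for the first time}\\[3pt]
4: & \text{if } n\ge3,\ \ld x_{n-1} \text{ and require a value } \langle\mathsf{mark},\cdot,\cdot\rangle\\[3pt]
5: & \st y_n\ \langle\mathsf{msg},\,n\bmod 8,\,\gamma,\,b\rangle,
     \text{ where $\gamma$ is true iff } n\le2
\end{array}
\]
\caption{Step $n$ of pair $X$, executed by thread $X_{n\bmod 2}$}
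\label{fig:step}
\end{figure}

A pair performs steps $n=1,2,\dots$ as shown in Fig.~\ref{fig:step}. The odd steps belong to one thread and the even steps to the other. We call the write in line~1 a \emph{marker} and the write in line~5 a \emph{message}. Besides its current transition, a thread needs to remember only $n \bmod 8$ and a few flags, so it is finite-state. Its final states are those between steps. For $X_0$ we also require that its last transition ends in an accepting state.

A marker announces a transition to the other thread of the pair. It also plays the role of line~4 in Fig.~\ref{fig:ex}: the other thread orders it before the next message, and its author reads it again afterwards.

\subsection{Decidability and Undecidability}

Our first main result follows from rule \textsc{Splice}. In a shortest accepted execution, the rule can never be used to remove a middle part, and this bounds the length of the execution.

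\begin{theorem}\label{thm:three}
The reachability problem under RA is decidable for programs with at most three threads.
\end{theorem}

\noindent Locations and values are part of the input here. The proof also yields the exact complexity, in terms of the hyper-Ackermannian class $\HAck$~\cite{Sch16}.

\begin{corollary}\label{cor:complexity}
For two threads, and for three threads, the problem is $\HAck$-complete.
\end{corollary}

\noindent Our second main result shows that Theorem~\ref{thm:three} cannot be extended to more threads.

\begin{theorem}\label{thm:four}
The reachability problem under RA is undecidable for programs with four threads and eight locations.
\end{theorem}

\noindent Nor can it be extended to RMWs. Adapting the use of RMWs in~\cite{AAAK19} gives undecidability for two threads (Proposition~\ref{prop:rmw}).

\section{Related Work}

The closest work is that of Abdulla et al.~\cite{AAAK19} and of Conrado and Pavlogiannis~\cite{CP26a}. The plan of forcing a reader through a sequence of writes without skipping is theirs. The former achieve this with RMWs, and the latter with auxiliary threads and the modification order. Our reduction follows the latter approach, and its contribution is to make do with four threads. The decidability results in~\cite{CP26a,CP26b} allow any number of threads but restrict the executions. Theorem~\ref{thm:three} concerns all executions of a program.

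The link between weak memory and lossy channels is due to Atig et al.~\cite{ABBM10}, and the lower bound in Corollary~\ref{cor:complexity} uses their reduction in the manner of~\cite{AAAK19}. Lahav and Boker~\cite{LB22}, followed by Singh and Lahav~\cite{SL24}, describe a state by lists of the reads that each thread may still perform, and they compare these lists by the subword order. Our assertions also describe future reads. The new element is the alignment of different threads, which their models do not need and RA does. Krishna et al.~\cite{KGMC22} decide reachability under RA in the parameterized setting, where arbitrarily many copies of a thread are available. This is a different problem from ours.

From Wehrheim, Bargmann and Dongol~\cite{WBD23} we take the terminology of event structures with unsynchronised reads, flows labelled with locations, and composition subject to interference freedom. They use such notions to build a proof calculus for a promising semantics of ARMv8 and RISC-V. They consider neither RA nor decidability.

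\section{Conclusion}

We have shown that reachability for load/store programs under RA is decidable for up to three threads and undecidable from four threads on. The positive result rests on the fact that, with three threads, the constraints between promised reads run along a forest and so fit into one word. We have not determined the exact threshold for the number of locations. With one location RA coincides with sequential consistency, and our reduction uses eight.

\appendix

\section{Proofs of Decidability and Undecidability}

\subsection{Properties of Cuts}

The two results of this subsection hold for any number of threads.

\begin{lemma}\label{lem:views}
Let $(P,S)$ be a cut of a consistent execution and let $r$ be a promised read of $x$.
\begin{enumerate}
\item If $e,f\in S$ and $e\hb f$, then $V_x(e)\le V_x(f)$.
\item $V_x(r)=\rank(\src(r))$.
\item If $g\flow{x}r$ with witnesses $f_0,\dots,f_m$, then $V_x(g)<V_x(r)$, and $V_x(f_i)<V_x(r)$ for all $i$.
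\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 is immediate, and part~2 is (C2) for $r$. For part~3, let $w\in P$ be a write to $x$ with $w\hb g$. By (C2),
\[
w\le_x\src(f_0)\le_x\dots\le_x\src(f_m)\le_x\src(r).
\]
The first inequality is strict because $\src(f_0)\in S$. Hence $V_x(g)<V_x(r)$. The same argument applies to $f_i$, since $f_i,\dots,f_m$ witness $f_i\flow{x}r$. \qed
\end{proof}

\begin{proposition}[Soundness of composition]\label{prop:compose}
If $\varphi:S'\to S$ is interference free, then $P\parallel_\varphi S'$ is consistent.
\end{proposition}

\begin{proof}
Let $G$ and $G'$ be the executions with cuts $(P,S)$ and $(P',S')$. The composition has no edge from $S'$ to $P$. It therefore satisfies (C1), and its relation $\hb$ agrees with that of $G$ on $P$ and with that of $G'$ on $S'$. Fix a location $x$. Ranks and views refer to $G$. We first show:
\begin{quote}
$(*)$ If $w\in P$ is a write to $x$ and $w\hb e\in S'$ in the composition, then there is $g\in S'$ with $g\hb e$ and $\rank(w)\le V_x(\varphi g)$.
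\end{quote}
Let $g$ be the first event of $S'$ on a path from $w$ to $e$, and let $p\in P$ be its predecessor on the path. Then $p$ is initial, or belongs to the thread of $g$, or equals $\src(\varphi g)$. In each case $p\hb\varphi g$ in $G$. So $w\hb\varphi g$ in $G$, which proves $(*)$.

For distinct writes $w,w'$ to $x$ in the composition, write $w\to w'$ if $w\hb f$ for some access $f$ with $\src(f)=w'$. It suffices to show that $\to$ is acyclic, since any linear extension then satisfies (C2).

A cycle within $S'$ would also be a cycle for $G'$, which is consistent. Any other cycle splits into paths that lead from a write $w\in P$ to a write $w'\in P$ and have all inner vertices in $S'$. We show that $\rank(w)<\rank(w')$ for each such path.

Suppose that the path is a single step, witnessed by $f$. If $f\in P$, the claim is (C2) for $G$. Otherwise $f$ is a promised read. By $(*)$, (I1) and Lemma~\ref{lem:views}, there is $g\hb f$ in $S'$ with
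\[
\rank(w)\le V_x(\varphi g)\le V_x(\varphi f)=\rank(w').
\]
As $w\ne w'$, the ranks differ.

Now suppose that the path is $w\to w_0\to\dots\to w_m\to w'$, witnessed by $f_0,\dots,f_m,r$. Each $f_i$ lies in $S'$ because its source $w_i$ does. The event $r$ lies in $S'$ because $w_m\hb r$, so it is a promised read. By $(*)$ there is $g\hb f_0$ in $S'$ with $\rank(w)\le V_x(\varphi g)$. Then $g\flow{x}r$, and (I2) gives $\rank(w)<V_x(\varphi r)=\rank(w')$. \qed
\end{proof}

\subsection{Decidability}

From now until the end of the proof of Theorem~\ref{thm:three}, there are exactly three threads. Smaller programs are padded with idle threads. We start by showing that assertions are well defined.

\begin{lemma}\label{lem:forest}
For every cut $(P,S)$, there is a linear order on $S$ that agrees with $\po$ on every segment and with the merge on every link.
\end{lemma}

\begin{proof}
The set $H(e)$ grows along $\po$. So each thread has at most one nonempty segment with $|H|=1$.

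The links of the first form make up disjoint stars, with centres $S(\sigma,\emptyset)$ and leaves $S(\cdot,\{\sigma\})$. There is at most one link of the second form. Indeed, two different pairs of threads have a thread in common, and this thread would need two nonempty segments with $|H|=1$. A link between $S(\tau,\{\sigma\})$ and $S(\sigma,\{\tau\})$ joins two vertices that do not lie in the same star. Hence the links form a forest.

We can therefore enumerate the segments so that each is linked to at most one earlier segment. We add them to the order one by one. A segment with no such link is appended in program order. Otherwise, each new event is inserted immediately before the first event of the linked segment that follows it in the merge, or at the end if there is none. New events inserted at the same place are kept in program order. This realises the merge and leaves the order of earlier events unchanged. \qed
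\end{proof}

The next proposition is the core of the proof. Together with Proposition~\ref{prop:compose}, it establishes rule \textsc{Splice}.

\begin{proposition}[Soundness of embedding]\label{prop:embed}
Every embedding $\varphi$ of $\asn(P',S')$ into $\asn(P,S)$ is an interference free synchronisation.
\end{proposition}

\begin{proof}
By (T1), $\varphi$ is a synchronisation and preserves the indices of segments. By Lemma~\ref{lem:forest}, it preserves $\po$ within each segment and the merge within each link. The segments of a thread follow each other in the order of inclusion of their sets $H$. So $\varphi$ preserves all of $\po$.

Let $r\in S'$ be a promised read of $x$, and let $g\in S'$. We speak of the \emph{strict case} if $g\flow{x}r$, and of the \emph{weak case} if there is no such flow but $g\hb r$. We omit the subscript $x$ and use primes for quantities of the cut $(P',S')$. By Lemma~\ref{lem:views}, $V'(g)\le V'(r)$, and this inequality is strict in the strict case. We have to show the same for $V(\varphi g)$ and $V(\varphi r)$.

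\smallskip\noindent\emph{Case 1: $V'(g)\le m'(\sigma)\le V'(r)$ for some thread $\sigma$.}
By (T2), $V(\varphi g)\le m(\sigma)\le V(\varphi r)$. In the strict case, one of the two original inequalities is strict, and by (T2) so is its counterpart.

\smallskip\noindent\emph{Case 2: $g$ and $r$ belong to the same thread.}
Then $g$ equals $r$ or precedes it in $\po$. In the weak case this follows from (C1), and in the strict case from $V'(g)<V'(r)$. Since $\varphi$ preserves $\po$, we get $V(\varphi g)\le V(\varphi r)$.

In the strict case, the view increases at some event $e$ that comes after $g$ and not after $r$ in $\po$. By (T3), it also increases at $\varphi e$. So
\[
V(\varphi g)\le V((\varphi e)^-)<V(\varphi e)\le V(\varphi r).
\]

\smallskip\noindent\emph{Case 3: neither of the above.}
Let $\tau$ be the thread of $r$, let $\sigma$ be the thread of $g$, and let $\rho$ be the third thread. We have $m'(\tau)\le V'(r)$ and $m'(\sigma)\le V'(g)$. As Case~1 does not apply,
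\begin{equation}\label{eq:above}
\max(m'(\tau),m'(\sigma))<V'(g)\le V'(r).
\end{equation}
A write to $x$ in $P'$ that is initial or belongs to $\tau$ or $\sigma$ has rank at most $\max(m'(\tau),m'(\sigma))$. So $\src(r)$ belongs to $\rho$, and $V'(r)\le m'(\rho)$. Again because Case~1 does not apply, $V'(r)<m'(\rho)$.

An event of $S'$ that belongs to $\rho$, or has heard from $\rho$, has view at least $m'(\rho)$. We conclude:
\begin{quote}
$(\dagger)$ Every $e\in S'$ with $V'(e)\le V'(r)$ belongs to $\tau$ or $\sigma$, and $\rho\notin H(e)$.
\end{quote}

We next find an event $h$ of $\sigma$, equal to $g$ or after it in $\po$, such that the segments of $h$ and $r$ form a link. In the weak case we will have $h\hb r$, and in the strict case $V'(h)<V'(r)$.
\begin{itemize}
\item Suppose $\sigma\in H(r)$, which always holds in the weak case. Take $h=g$. By $(\dagger)$, $r$ lies in $S'(\tau,\{\sigma\})$, and $g$ lies in $S'(\sigma,\emptyset)$ or $S'(\sigma,\{\tau\})$.

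\item Otherwise we are in the strict case, and $H(r)=\emptyset$ by $(\dagger)$. Let $f_0,\dots,f_m$ witness the flow. By Lemma~\ref{lem:views}, $V'(f_i)<V'(r)$ for all $i$. So each $f_i$ belongs to $\tau$ or $\sigma$. If it belongs to $\tau$, it precedes $r$ in $\po$, and thus $H(f_i)=\emptyset$. Since $g\hb f_0$, the event $f_0$ must belong to $\sigma$.

Let $i$ be the last index such that $f_i$ belongs to $\sigma$. The write $\src(f_i)\in S'$ happens before $f_{i+1}$, or before $r$ if $i=m$. This is an event of $\tau$ that has heard from nobody. Hence $\src(f_i)$ belongs to $\tau$, and $\tau\in H(f_i)$.

Take for $h$ the later of $g$ and $f_i$ in $\po$. Then $V'(h)<V'(r)$. By $(\dagger)$, $h$ lies in $S'(\sigma,\{\tau\})$, which is linked to the segment $S'(\tau,\emptyset)$ of $r$.
\end{itemize}

By \eqref{eq:above} and $V'(g)\le V'(h)$, the views of $h$ and $r$ exceed $m'(\tau)$ and $m'(\sigma)$. They are therefore attained by writes of $\rho$, that is, $V'(h)=Z'(h)$ and $V'(r)=Z'(r)$. By (T2), the same reasoning gives $V(\varphi h)=Z(\varphi h)$ and $V(\varphi r)=Z(\varphi r)$.

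The event $h$ precedes $r$ in the merge. In the weak case this holds because the merge extends $\hb$, and in the strict case because $Z'(h)<Z'(r)$. Since $\varphi$ preserves the merge, $Z(\varphi h)\le Z(\varphi r)$.

In the strict case, $Z'$ increases at some event $e$ that comes after $h$ and not after $r$ in the merge. By (T4), $Z$ increases at $\varphi e$. As in Case~2, this gives $Z(\varphi h)<Z(\varphi r)$.

Finally, $V(\varphi g)\le V(\varphi h)$ because $\varphi$ preserves $\po$. This proves (I1) and (I2). \qed
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:three}.}
\emph{The reachability problem under RA is decidable for programs with at most three threads.}

\begin{proof}
Suppose that the program accepts a consistent execution, and take one with the least number $n$ of non-initial events. Fix an accepting run of each thread. For $0\le t\le n$, let $S_t$ consist of the last $t$ events in the fixed linear extension of $\hb$, and let $P_t$ be the rest. Then $(P_t,S_t)$ is a cut. Let $q_t$ be the triple of thread states after $P_t$, regarded as a letter different from all types, and put
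\[
u_t=q_t\cdot\asn(P_t,S_t).
\]
These are words over a finite alphabet $\Gamma$ that is computable from the program, and $|u_t|=t+1$.

Suppose that $u_s\preceq u_t$ for some $s<t$. Then $q_s=q_t$ and $\asn(P_s,S_s)\preceq\asn(P_t,S_t)$. By rule \textsc{Splice}, $P_t\parallel_\varphi S_s$ is consistent for some $\varphi$. It is accepted because $q_s=q_t$. It has $n-t+s<n$ non-initial events, which contradicts minimality. Hence $u_0,\dots,u_n$ is \emph{bad}, meaning that no word in it embeds into a later one.

The bad sequences over $\Gamma$ with $|u_t|=t+1$ form a finitely branching tree. By Higman's lemma~\cite{Hig52}, there is no infinite bad sequence of words over a finite alphabet. By K\"onig's lemma the tree is finite, so its height can be computed by exhaustive search. This height bounds $n$. It remains to test the finitely many executions of at most this size. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:complexity}]
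By the length function theorem for Higman's lemma~\cite{SS11,Sch16}, a bad sequence over $\Gamma$ with $|u_t|\le t+1$ has length at most $F_{\omega^\omega}(p(|\Gamma|))$. Here $F_{\omega^\omega}$ is the function at level $\omega^\omega$ of the fast-growing hierarchy, and $p$ is a fixed primitive recursive function. Our alphabet has at most exponential size, so the search above places the problem in $\HAck$.

For the lower bound, we recall the reduction from lossy channels~\cite{ABBM10,AAAK19}. Control-state reachability for a finite automaton with one lossy FIFO channel is $\HAck$-hard~\cite{CS08,Sch16}. Thread~1 runs the automaton. To send a letter, it stores the letter and then a separator to $x$. Thread~2 repeatedly loads a letter and a separator from $x$ and stores them to $y$. To receive a letter, Thread~1 loads the letter and then a separator from $y$.

By (C2) and the separators, the letters received form a subsequence of the letters sent. By (C1), each is sent before it is received. So every consistent execution yields a lossy run. Conversely, given a lossy run, let Thread~2 forward exactly the letters that are received. Each location has a single writing thread, and every load reads the last write to its location that happens before it. This execution is consistent. \qed
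\end{proof}

\subsection{Undecidability}

The following fact is folklore.

\begin{lemma}\label{lem:ring}
It is undecidable whether a ring automaton has a valid accepting run.
\end{lemma}

\begin{proof}
Take a Turing machine with a one-way infinite tape. Write its configurations as words of length $K$, padded with blanks and closed by an end marker, with the state attached to the scanned cell. The automaton first outputs the initial configuration for a guessed positive multiple $K$ of $8$.

It then repeatedly reads a configuration and outputs its successor, letter by letter. To do so, it guesses for each cell whether the head is about to enter it from the right, and checks the guess at the next cell. It blocks if the head leaves the available tape. It enters an accepting state when it reads the halting state. A valid accepting run exists iff the machine halts on the empty tape. \qed
\end{proof}

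We now prove the two directions of the reduction in Section~\ref{sec:four}.

\begin{proposition}[Soundness of the reduction]\label{prop:sound}
If the program for $\mathcal A$ accepts a consistent execution, then $\mathcal A$ has a valid accepting run.
\end{proposition}

\begin{proof}
Write $c_n$ for the marker and $d_n$ for the message of step $n$ of a pair. On each location, all markers are written by one thread, and so are all messages. By (C2), the modification order sorts each of these two families by $n$. Since threads end between steps, every step that is begun is completed. We argue for $X$. The argument for $Y$ is the same.

\smallskip\noindent\emph{(a) Line 2 of step $n\ge2$ reads $c_{n-1}$.}
It reads some $c_m$ with $m\ge1$ and $m\equiv n-1\pmod 8$. We first show $m\ge n-1$ by induction on $n$. This is clear for $n\le9$. For larger $n$, step $n-4$ of the same thread has read a marker with index at least $n-5$ from the same location. So $m\ge n-5$ by (C2), and hence $m\ge n-1$.

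Suppose that $m>n-1$, so that $m\ge n+7$. Then the other thread performs step $n+3$ before it writes $c_m$. In that step it reads a marker with index at least $n+2$. This marker follows step $n$ in $\po$. We obtain a cycle of edges, contrary to (C1).

By (a), the steps of a pair form an initial segment of the positive integers, and their transitions form a run. Moreover,
\begin{equation}\label{eq:ladder}
d_j\hb d_m\qquad\text{whenever } j\le m-2 .
\end{equation}
If $j$ and $m$ have the same parity, this is program order. Otherwise $d_j$ precedes $c_{m-1}$ in $\po$, and step $m$ reads $c_{m-1}$.

\smallskip\noindent\emph{(b) Line 4 of step $n\ge3$ reads $c_{n-2}$.}
All markers on $x_{n-1}$ are written by the thread itself. By (C1) and (C2), it reads the last one it has written, which is $c_{n-2}$.

\smallskip\noindent\emph{(c) Line 3 of step $n=K+k$, $k\ge1$, reads the message $d_k$ of the other pair.}
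It reads some $d_m$ with $m\equiv k\pmod 8$, because $8$ divides $K$. We use induction on $k$. For $k\le2$, the flag $\beta$ forces $m\le2$, so $m=k$.

Let $k\ge3$. If $k\le8$, then clearly $m\ge k$. If $k>8$, then step $n-4$ has read $d_{k-4}$ from the same location. So $m\ge k-4$, and again $m\ge k$.

Suppose that $m>k$. By (a) and the induction hypothesis, step $n-1$ reads first $c_{n-2}$ and then $d_{k-1}$ from $x_{n-1}$. So $c_{n-2}$ strictly precedes $d_{k-1}$ in the modification order. On the other hand, $d_{k-1}\hb d_m$ by \eqref{eq:ladder}. Hence $d_{k-1}$ happens before line~4 of step $n$, which reads $c_{n-2}$ by (b). This violates (C2), and so $m=k$.

\smallskip
By (c) for both pairs, the input of step $K+k$ of $X$ is the output of step $k$ of $Y$. This equals the input of that step, which is the output of step $k$ of $X$. So the run of $X$ is valid. Its prefix up to the last step of $X_0$ is accepting. \qed
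\end{proof}

\begin{proposition}[Completeness of the reduction]\label{prop:complete}
If $\mathcal A$ has a valid accepting run, then the program for $\mathcal A$ accepts a consistent execution.
\end{proposition}

\begin{proof}
Using the loops at accepting states, we may assume that the run has even length $N>K$. Let $X$ perform its $N$ transitions, and let $Y$ echo the first $N-K$ outputs. Choose sources as in (a)--(c) above. The program accepts this execution, and it remains to prove consistency.

Put $L=K/2$, which is a positive multiple of $4$. Give step $n$ of $X$ the \emph{time} $n$ and step $k$ of $Y$ the time $k+L$. Times and step numbers agree modulo~$4$. Every message that is read is read exactly $L$ time units after it is written.

Every edge between non-initial events either moves forward within a step or leads to a later time. So (C1) holds. An edge that leaves a step from one of lines~2--5 advances time by at least~$2$. Hence:
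\begin{quote}
$(\ddagger)$ If an event in lines 2--5 of a step at time $m$ happens before an event of a different step at time $n$, then $n\ge m+2$.
\end{quote}

We define the modification orders by timestamps. Initial writes get $0$. A marker written at time $n$ gets $n+\frac12$, and a message written at time $n$ gets $n+L$. On $x_j$ and on $y_j$, the timestamps of messages are congruent to $j$ modulo $4$, and those of markers to $j-\frac12$. Different writes to a location thus have different timestamps.

Let $f$ be an event of $X$ at time $n$. The case of $Y$ is symmetric. Every marker that happens before $f$ has timestamp at most $n+\frac12$.

Next, let $d$ be a message of $Y$ with timestamp $m$ and $d\hb f$. A path from $d$ to $f$ first enters $X$ at line~3 of some step. If it enters through $d$ itself, this step has time $m$. Otherwise it has time at least $m+2$, by $(\ddagger)$. Applying $(\ddagger)$ once more, we find that either $m\le n-2$, or $m=n$ and $f$ is in one of lines~3--5.

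With the congruences above, this bounds the timestamps of the writes to the location of $f$ that happen before $f$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\text{line of } f & \text{location} & \text{timestamp of } \src(f) & \text{markers} & \text{messages}\\ \hline
1 & x_{n+1} & n+1/2 & \le n+1/2 & \le n-2\\
2 & x_{n} & n-1/2 & \le n-1/2 & \le n-2\\
3 & x_{n} & n & \le n-1/2 & \le n\\
4 & x_{n-1} & n-3/2 & \le n-3/2 & \le n-2\\
5 & y_{n} & n+L & \le n+1/2 & \le n+L
\end{array}
\]
The last row only uses that these writes occur at time at most $n$. In every row, both bounds are at most the timestamp of $\src(f)$. So (C2) holds. \qed
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:four}.}
\emph{The reachability problem under RA is undecidable for programs with four threads and eight locations.}

\begin{proof}
The program for $\mathcal A$ is computable from $\mathcal A$, and it has four threads and eight locations. The claim follows from Lemma~\ref{lem:ring} and Propositions~\ref{prop:sound} and~\ref{prop:complete}. \qed
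\end{proof}

Finally, we consider RMWs. An RMW is a single event that reads from a write and is itself a write. It must satisfy (C2) as a write, and it must be the immediate successor of the write it reads from in the modification order.

\begin{proposition}\label{prop:rmw}
With RMWs, reachability under RA is undecidable for two threads.
\end{proposition}

\begin{proof}
Thread $X$ runs a ring automaton, and thread $Y$ echoes its outputs. We describe the channel from $Y$ to $X$, which uses two locations $x_0,x_1$ with indices modulo~$2$. The other channel is alike.

The $k$-th message $d_k$ is stored to $x_k$, and only $d_1$ carries a flag. The $k$-th reception is an RMW $u_k$ on $x_k$. It requires a message with the expected letter, flagged iff $k=1$, and it writes $\bot$. For $k\ge2$, it is followed by a load of $x_{k-1}$ that requires $\bot$. By (C1) and (C2), this load reads $u_{k-1}$.

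We show by induction that $u_k$ reads $d_k$. For $k=1$ this is due to the flag. Let $k\ge2$ and let $u_k$ read $d_m$, so that $m\equiv k\pmod2$. If $k\ge3$, then $u_k$ comes after $u_{k-2}$ in the modification order, so $m>k-2$. Hence $m\ge k$ in all cases. If $m\ge k+2$, then $d_{k+1}$ happens before the load that reads $u_{k-1}$. But $u_{k-1}$ immediately follows $d_{k-1}$ and thus precedes $d_{k+1}$, contrary to (C2). So every accepted consistent execution yields a valid accepting run.

Conversely, given a valid accepting run, let $u_k$ read $d_k$, and order each location by $d_k<u_k<d_{k+2}$. Condition (C1) follows from the times used in Proposition~\ref{prop:complete}. No $d_j$ with $j>k$ happens before $u_k$ or the load after it, because the receptions are the only edges from $Y$ into $X$. By (C1), no $u_j$ with $j\ge k$ happens before $d_k$. So (C2) holds. \qed
\end{proof}

\end{document}
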